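# The Sharp Moment Condition for Minimax Regret by Bayes Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much regularity is needed for Bayes mixtures to attain the regret $\frac d2\log\frac n{2\pi}+\log\int|J(\theta)|^{1/2}d\theta+o(1)$ on all strings. For i.i.d. families with a compact parameter set, one weak derivative and a moment of the score of any order above $\max\{d,2\}$, or of order $2$ when $d=1$, suffice. The parameter need not be identifiable if each distribution is counted once in the integral. The exact threshold among moment conditions is Calderón's integral condition. Below it there are smooth families with almost linear minimax regret, for which Bayes mixtures are not asymptotically minimax. For stochastic processes, a law of large numbers for the empirical Fisher information replaces the exponential moment and worst case assumptions of Takeuchi and Barron. We also prove the expansion on the whole parameter space for one-parameter families with finite Jeffreys integral, and for all regular exponential families.

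**Index Terms:** universal coding, minimax regret, Bayes mixture, Jeffreys prior, Sobolev embedding, exponential family.

## I. Introduction

Let $S=\{p(\cdot|\theta):\theta\in\Theta\}$, $\Theta\subset\mathbb R^d$, be a family of sources. A density $q$ on strings serves as a code, a gambling strategy or a predictor. Its worst case regret relative to $K\subset\Theta$ is
$$\bar r_n(q,K)=\sup_{x^n}\sup_{\theta\in K}\log\frac{p(x^n|\theta)}{q(x^n)}.$$
Shtarkov [2] showed that the least possible value is $r_n(K)=\log c_n(K)$, where $c_n(K)=\int\sup_{\theta\in K}p(x^n|\theta)\,\nu(dx^n)$. We ask when
$$r_n(K)=\frac d2\log\frac n{2\pi}+\log C_J(K)+o(1),\qquad C_J(K)=\int_K|J(\theta)|^{1/2}d\theta,\tag{1}$$
and when a Bayes mixture attains this value. Here $|J|$ is the determinant of the Fisher information.

Rissanen [3] obtained this expansion from smoothness and a uniform central limit theorem for the maximum likelihood estimate (MLE). Clarke and Barron [4] treated expected regret, and Xie and Barron [5] attained (1) by mixtures on the whole multinomial simplex. Mourtada [6] analyzed arbitrary subsets of the Gaussian location family.

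The most general result on mixtures that we know is the main theorem of Takeuchi and Barron [1]. They add to the Jeffreys mixture a small mixture of densities tilted out of the family. Their set $K$ is convex and interior to $\Theta$, and $J$ is positive definite. They require two derivatives, exponential moments of the empirical Fisher information, and bounds on its variation near the MLE of every string.

For i.i.d. families we replace these conditions by
$$\int_\Theta E_\theta\Psi(|\nabla\log p(X|\theta)|)\,d\theta<\infty .$$
Here $\Psi(t)=t^2$ if $d=1$. If $d\ge2$, we need
$$\int_1^\infty\Bigl(\frac t{\Psi(t)}\Bigr)^{1/(d-1)}dt<\infty.\tag{2}$$
For instance, $\Psi(t)=t^d\log^a(e+t)$ is allowed exactly when $a>d-1$. The set $K$ is any compact set, and all strings are covered (Theorem 3).

One might hope that finite Fisher information is enough. That is true for $d=1$ and false for every $d\ge2$. In fact, whenever (2) fails, both the expansion and the optimality of Bayes mixtures can fail (Theorem 2). The threshold is exact among moment conditions. We do not characterize the individual families that satisfy (1), and we give no rate for the $o(1)$ term.

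For dependent data, Theorem 4 gives the bound of the main theorem of [1] under weaker assumptions.

Whether (1) holds on an unrestricted parameter space was posed as an open problem by Grünwald [7, Sec. 11.1]. One-dimensional exponential families are discussed in [1] and [8]. We prove (1) for one-parameter families with finite Jeffreys integral (Theorem 5), and for regular exponential families of every dimension (Theorem 6). It fails for some steep exponential families of dimension two.

The idea of tilting out of the family is taken from [1]. Condition (2) is Calderón's condition for the continuity of Sobolev functions [9], [10]. Moments of order greater than the dimension were used to control likelihood fields by Ibragimov and Has'minskii [11].

Section II fixes the assumptions and Section III explains the method. Sections IV and V give lower and upper bounds, and Section VI treats special families.

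## II. Preliminaries

Densities are taken with respect to a $\sigma$-finite measure $\nu$ on $\mathcal X$, and $p_\theta=p(\cdot|\theta)$. Except in Section V-B, $p(x^n|\theta)=\prod_ip(x_i|\theta)$. A *Bayes mixture* is then a density
$$m(x^n)=\int\prod_iq_u(x_i)\,\Pi(du),$$
where the $q_u$ are probability densities on $\mathcal X$. The $q_u$ and $\Pi$ may depend on $n$, and the $q_u$ may lie outside $S$.

A *mixture of mass $a$* is $a$ times a Bayes mixture. For example, if $g>0$, then $\prod_ip(x_i|\theta)g(x_i)$ is a mixture of mass $(E_\theta g)^n$. Sums and integrals of mixtures are mixtures, and the masses add. If a mixture of mass $a$ dominates $\sup_Kp(x^n|\theta)$, its normalization has regret at most $\log a$.

**Assumption 1.** $\Theta$ is a finite union of compact convex sets with nonempty interiors. For every $x$, the function $p(x|\cdot)$ is continuous on $\Theta$ and belongs to the Sobolev space $W^{1,1}(\Theta^\circ)$.

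Let $s_\theta=\nabla p_\theta/p_\theta$ be a jointly measurable version of the score, with $s_\theta=0$ where $p_\theta=0$. Put $J(\theta)=E_\theta s_\theta s_\theta^T$. For $d\ge2$, a *gauge* is a function $\Psi(t)=t^d\omega(t)$, $t\ge0$, with $\omega$ continuous, nondecreasing, and positive for $t>0$.

**Assumption 2.** The function $M(\theta)=1+E_\theta\Psi(|s_\theta|)$ is integrable on $\Theta$. Here $\Psi(t)=t^2$ if $d=1$, and $\Psi$ is a gauge satisfying (2) if $d\ge2$.

Condition (2) says that $\sum_{j\ge0}\omega(2^j)^{-1/(d-1)}<\infty$. Replacing $\omega(t)$ by $\inf_{u\ge1}\omega(u)\max(1,t/u)$ preserves this and Assumption 2, because the new terms are bounded by a convolution of the old ones with a geometric sequence. So under Assumption 2 we may suppose that
$$\Psi(t)/t^2\text{ is nondecreasing},\qquad\Psi(t)/t^{d+1}\text{ is nonincreasing}.\tag{3}$$

We write $C$ for constants that do not depend on $n$, $x^n$, $\theta$ or $\epsilon$. If $Z\ge0$ and $EZ^2=z^2$, restricting to $\{Z\ge z/2\}$ gives $E\Psi(Z)\ge3\Psi(z/2)$. Hence $\sigma(\theta)=(1+E_\theta|s_\theta|^2)^{1/2}$ satisfies $\Psi(\sigma)\le CM$. In particular $C_J(\Theta)<\infty$.

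To allow for non-identifiable parameters, define
$$C_J^*(K)=\sup\{C_J(A):A\subset K\text{ compact},\ \theta\mapsto P_\theta\text{ one-to-one on }A\}.$$
For an identifiable family and compact $K$, this equals $C_J(K)$.

The next two lemmas are forms of Calderón's results. They are proved in Appendix A.

**Lemma 1.** Let $\Psi$ be as in Assumption 2. Let $Q$ be a homothetic copy, with ratio $\rho$, of a fixed compact convex set with nonempty interior. If $v\in W^{1,1}(Q^\circ)$ is continuous on $Q$ and $|\nabla v|\le g$, then for every $L>0$
$$\max_Qv-\min_Qv\le C\rho L+\beta(L)\Bigl(\int_Q\Psi(g)\Bigr)^{1/d},$$
where $\beta(L)<\infty$ and $\beta(L)\to0$ as $L\to\infty$.

**Lemma 2.** Under Assumptions 1 and 2, the map $\Phi(\theta)=\sqrt{p_\theta}\in L^2(\nu)$ is continuous. For almost every $\theta\in\Theta^\circ$,
$$\|\Phi(\theta+t)-\Phi(\theta)-\tfrac12(t\cdot s_\theta)\Phi(\theta)\|=o(|t|).\tag{4}$$

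Fix a Borel set of full measure on which (4) holds and $M<\infty$, and call its points *good*. At good points $E_\theta s_\theta=0$, since $\|\Phi\|\equiv1$.

## III. The Key to Covering All Strings

Laplace's method expands the likelihood at its maximizer, so it needs second derivatives to be controlled on every string. We use two other inequalities.

First, fix $\theta$ and put $t=h/\sqrt n$. The arithmetic mean of $p(x^n|\theta+t)$ and $p(x^n|\theta-t)$ is at least their geometric mean. For typical strings the latter is close to $p(x^n|\theta)e^{-h^TJh/2}$. Integration over $h$ then bounds $p(x^n|\theta)$ by the right multiple of the Jeffreys mixture. The remaining strings receive extra probability when $p_\theta$ is tilted by a negative power of $\sqrt{p_{\theta+t}p_{\theta-t}}/p_\theta$. This is a finite difference version of the tilt in [1].

The first argument works for most $\theta$, but possibly not for the maximizer. Lemma 1 closes this gap. Either the likelihood is nearly constant near the maximizer, or the score is large there. In the second case a tilt by the score compensates. All the tilts together need prior weight $o(1)$, and the same argument covers maximizers on the boundary.

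## IV. Lower Bounds

### A. General i.i.d. Families

**Theorem 1.** Under Assumptions 1 and 2, every compact $K\subset\Theta$ satisfies
$$\liminf_n\,(2\pi/n)^{d/2}c_n(K)\ge C_J^*(K).$$

*Proof:* Let $A\subset K$ be compact, with $\Phi$ one-to-one on $A$ and $C_J(A)>0$. By Lusin's theorem, at an arbitrarily small cost in $C_J(A)$, we may assume that all points of $A$ are good and that $J$ is continuous and positive definite on $A$.

Put $F_n=\int_Ap(x^n|\theta')|J(\theta')|^{1/2}d\theta'$ and $\hat p=\max_Kp(x^n|\cdot)$. Then
$$c_n(K)\ge\int_A|J(\theta)|^{1/2}E_\theta[\hat p/F_n]\,d\theta .$$
Given $\theta$ and $R$, let $N_n$ be the part of $F_n$ coming from $|\theta'-\theta|\le R/\sqrt n$. Let $\pi_n=1-N_n/F_n$.

*The near part.* Let $\theta$ be a density point of $A$. Put $L_n(h)=p(X^n|\theta+h/\sqrt n)/p(X^n|\theta)$ and $\Delta_n=n^{-1/2}\sum_is_\theta(X_i)$. By (4) and [12, Thm. 7.2], whenever $h_n\to h$,
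$$\log L_n(h_n)=h\cdot\Delta_n-\tfrac12h^TJh+o_P(1).$$
Every $h$ is a limit of points $h_n$ with $\theta+h_n/\sqrt n\in A$, and $\Delta_n$ is tight. Therefore
$$\hat p/p(X^n|\theta)\ge(1-o_P(1))Z_n,\qquad Z_n=\exp(\Delta_n^TJ^{-1}\Delta_n/2).$$

Each $L_n(h)$ has mean at most 1 and converges in law to a variable of mean 1, so it is uniformly integrable. On $\{|\Delta_n|\le b\}$, the difference $L_n(h)-e^{h\cdot\Delta_n-h^TJh/2}$ thus tends to 0 in $L^1$, boundedly for $|h|\le R$. Integration over $h$ gives
$$n^{d/2}N_n/p(X^n|\theta)\le(1+o_P(1))(2\pi)^{d/2}Z_n.$$
Hence $Y_n=\min\{1,(2\pi/n)^{d/2}\hat p/N_n\}$ tends to 1 in probability. Also $(2\pi/n)^{d/2}\hat p/F_n\ge Y_n-\pi_n$.

*The far part.* Let $(f_j)$ be dense in the closed span of the $p_\theta$ in $L^1(\nu)$. Put $T=(2^{-j}\operatorname{sign}f_j)_{j\ge1}$, a statistic with values in the unit ball of $\ell^2$. The map $f\mapsto\int Tf\,d\nu$ is one-to-one on that span. So $\mu(\theta)=E_\theta T$ is continuous and one-to-one on $A$, and by (4) it has an injective derivative at each point of $A$. Compactness gives, for every $\theta\in A$,
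$$\kappa(\theta)=\inf_{\theta'\in A\setminus\{\theta\}}\frac{\|\mu(\theta')-\mu(\theta)\|}{|\theta'-\theta|}>0 .$$

Draw $\theta$ from the Jeffreys prior on $A$, then $X^n$ from $P_\theta$, then $\theta'$ from the posterior. The pairs $(\theta,X^n)$ and $(\theta',X^n)$ have the same law. Comparison with the sample mean of $T$ gives $E\|\mu(\theta')-\mu(\theta)\|^2\le4/n$. Thus
$$E\pi_n=\Pr(|\theta'-\theta|>R/\sqrt n)\le\Pr(\kappa(\theta)<R^{-1/2})+4/R.$$
Letting $n\to\infty$ and then $R\to\infty$ gives the lower bound $C_J(A)$. ∎

### B. Families Below the Threshold

The following lemma is proved in Appendix B.

**Lemma 3.** Let $d\ge2$ and let $\Psi$ be a gauge violating (2). For all $n$ and all $\eta,r>0$ there is a smooth $\phi:\mathbb R^d/\mathbb Z^d\to[0,1]$ with these properties.

1. Its support has measure at most $\eta$, and $\int\Psi(8|\nabla\phi|)\le\eta$.
2. For any $z_1,\dots,z_n$, every ball of radius $r$ contains a point $\theta$ with $\phi(z_i-\theta)=1$ for all $i$.

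**Theorem 2.** Let $d\ge2$, let $\Psi$ be a gauge violating (2), and let $\tau_n\to0$. There is an identifiable family on $\Theta=[1/4,3/4]^d$ such that:

- $p(x|\cdot)$ is $C^\infty$ for every $x$, and $p$ is bounded above and away from zero;
- $J$ is continuous and positive definite, and $\sup_\theta E_\theta\Psi(|s_\theta|)<\infty$;
- for an absolute constant $\delta_0>0$ and infinitely many $n$, we have $n\tau_n\le r_n(\Theta)<\infty$, and every Bayes mixture $m$ has $\bar r_n(m,\Theta)\ge r_n(\Theta)+\delta_0$.

*Proof:* Let $x=(b,y,z)\in\{0,1\}^d\times[0,1]\times\mathbb R^d/\mathbb Z^d$, with $\nu$ the uniform probability. Let $g_\theta(b)=2^d\prod_j\theta_j^{b_j}(1-\theta_j)^{1-b_j}$. Put $a_k=10^{-k}$. Fix disjoint intervals $I_k\subset[0,1]$ of length $3a_k$ and disjoint balls $B_k\subset\Theta^\circ$.

At stage $k=1,2,\dots$ we choose, in this order:

- an integer $n_k\ge2/a_k$, large in terms of the earlier stages;
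- disjoint intervals $I_k^0,I_k^+,I_k^-\subset I_k$ of lengths $a_k,1/n_k,1/n_k$;
- disjoint balls $B_k^\pm\subset B_k$ whose union has diameter at most $n_k^{-2}$;
- smooth cutoffs $0\le\chi_k^\pm\le1$, supported in $B_k^\pm$ and equal to 1 on smaller balls of some radius $r$;
- a function $\phi_k$ from Lemma 3, for $n_k$, this $r$, and a small $\eta\le n_k^{-2}$.

With $\bar\phi_k=\int\phi_k$, define
$$p(x|\theta)=g_\theta(b)\Bigl\{1+\sum_{k,\pm}\chi_k^\pm(\theta)\,1[y\in I_k^0\cup I_k^\pm]\,(\phi_k(z-\theta)-\bar\phi_k)\Bigr\}.$$

*Regularity.* For each $x$ at most one $k$ contributes, and for each $\theta$ at most one term contributes. So $p$ is a density, smooth in $\theta$, and the factor in braces lies in $[1/2,2]$. The law of $b$ identifies $\theta$. On $B_k^\pm$ the score of the factor in braces is at most
$$2|\nabla\phi_k(z-\theta)|+2\|\nabla\chi_k^\pm\|_\infty(\phi_k(z-\theta)+\bar\phi_k).$$
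Take $\eta$ so small that $E_\theta\Psi(|s_\theta|)\le C$ there, and that this factor has Fisher information of norm at most $1/k$. Then $J$ is the Bernoulli information plus a uniformly convergent series of continuous positive semidefinite terms.

*The maximum likelihood.* Let $n=n_k$. Let $N_0,N_+,N_-$ count the $y_i$ in $I_k^0,I_k^+,I_k^-$. Fix $\theta_k\in B_k^+$ and put
$$F(x^n)=2^{N_0+\max(N_+,N_-)}\prod_ig_{\theta_k}(b_i).$$
Then $\int F\ge(1+a_k)^n$. By Lemma 3, the maximum of the likelihood over $B_k^+\cup B_k^-$ is $(1+O(1/n))F$, uniformly in $x^n$.

Outside the balls $B_l^\pm$ with $l\ge k$, the family agrees with one whose log-density is uniformly Lipschitz in $\theta$, with a constant $L$ fixed before $n_k$ is chosen. A net of mesh $1/(Ln)$ shows that this part contributes at most $C(Ln)^d$ to $c_n$. The balls with $l>k$ contribute at most $(n+1)^d(1+a_k/3)^n$, since $\sum_{l>k}3a_l=a_k/3$.

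For $n_k$ large enough, therefore, $c_n(\Theta)=(1+o(1))\int F$ as $k\to\infty$, and $r_n(\Theta)\ge n\tau_n$. Boundedness of $p$ makes $r_n(\Theta)$ finite.

*The gap.* If $\bar r_n(m,\Theta)\le r_n(\Theta)+\delta$, then $m\ge e^{-\delta}(1-o(1))F/\int F$. So these two densities are within $\delta+o(1)$ in total variation. Under $F/\int F$, the multinomial formula and $a_k\to0$ give
$$\Pr(N_+=i,N_-=j)\to c\,\frac{2^{\max(i,j)}}{i!\,j!},$$
where $c>0$ is the normalizing constant.

Now let $m$ be a Bayes mixture. Let $q_\pm$ be the probability of $\{y\in I_k^\pm\}$ under a component, and let $q_0=1-q_+-q_-$. For $i+j\le2$,
$$\mu_{ij}:=\int(nq_+)^i(nq_-)^jq_0^{n-i-j}d\Pi=(1+o(1))\,i!\,j!\,\Pr\nolimits_m(N_+=i,N_-=j).$$
Consequently
$$0\le\int q_0^{n-2}(nq_++nq_--4q_0)^2d\Pi=\mu_{20}+\mu_{02}+2\mu_{11}-8\mu_{10}-8\mu_{01}+16\mu_{00}.$$
The right side equals $-4c+O(\delta)+o(1)$. Hence $\delta$ exceeds an absolute constant for all large $k$. ∎

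## V. Upper Bounds

### A. General i.i.d. Families

In this subsection Assumptions 1 and 2 hold and $K\subset\Theta$ is compact. Put $S_n(\theta)=n^{-1/2}\sum_is_\theta(x_i)$. Our first lemma is a pointwise form of Rosenthal's inequality.

**Lemma 4.** For good $\theta$ there is a mixture $B_n(\theta,\cdot)$ of mass at most $CM(\theta)$, measurable in $\theta$, such that for all $x^n$
$$p(x^n|\theta)\Psi(|S_n(\theta)|)\le B_n(\theta,x^n).$$

*Proof:* Put $y=s_\theta/(\sigma\sqrt n)$, so that $E_\theta y=0$ and $E_\theta|y|^2\le1/n$. For the $2d$ signed coordinate vectors $u$, define
$$g_u=\exp\min(u\cdot y,1),\qquad g_0=1+1[|y|>1]\bigl(1+2\Psi(|s_\theta|/\sqrt n)/M\bigr).$$
Since $e^{\min(a,1)}\le1+a+a^2$, we have $E_\theta g_u\le1+1/n$. By (3), $E_\theta g_0\le1+3/n$.

Let $A_u=\sum_i\min(u\cdot y(x_i),1)$, and let $I=\{i:|y(x_i)|>1\}$ have $N$ elements. Then
$$|S_n|\le\sqrt d\,\Bigl(\sigma\max_u(A_u)_++N\max_{i\in I}|s_\theta(x_i)|/\sqrt n\Bigr).$$
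By (3), $\Psi(\sigma a_+)\le C\Psi(\sigma)e^a$ and $\Psi(Nt)\le C2^N\Psi(t)$. Therefore
$$\Psi(|S_n|)\le CM\sum_ue^{A_u}+C2^N\sum_{i\in I}\Psi(|s_\theta(x_i)|/\sqrt n)\le CM\Bigl(\sum_u\prod_ig_u(x_i)+\prod_ig_0(x_i)\Bigr).$$
Multiply by $p(x^n|\theta)$. ∎

Next we select one parameter for each distribution. Let $G$ be the set of good points of $K$ with $|J|>0$. By (4), each $\theta\in G$ has an integer $j$ such that
$$|t|/j\le\|\Phi(\theta+t)-\Phi(\theta)\|\le j|t|\qquad(|t|\le1/j).$$
So, after deleting a null set, $G$ is a countable union of compact sets $G_k$ on which $\Phi$ is bi-Lipschitz. Put
$$A=\bigcup_k\bigl(G_k\setminus\Phi^{-1}\Phi(G_1\cup\dots\cup G_{k-1})\bigr).$$
Then $\Phi$ is one-to-one on the Borel set $A$, and each $\theta\in G$ has a unique $\vartheta\in A$ with $P_\vartheta=P_\theta$. The map $\theta\mapsto\vartheta$ is bi-Lipschitz on countably many Borel pieces, so preimages of null sets are null. For good $\theta\in K$ with $|J(\theta)|=0$, put $\vartheta=\theta$.

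Given $\epsilon\in(0,1/2)$, define
$$w=(2\pi)^{-d/2}|J|^{1/2}1_A+\epsilon,\qquad W_n(x^n)=n^{d/2}\int_\Theta p(x^n|\theta)w(\theta)d\theta .$$

**Lemma 5.** Let $0<\eta<1$. There are mixtures $D_n(\theta,\cdot)$ of mass at most 1, measurable in $\theta$, such that for all $\theta\in\Theta$ and all $x^n$
$$p(x^n|\theta)\le e^{2\epsilon}W_n(x^n)+D_n(\theta,x^n).$$
For almost every $\theta\in K$, the mass is at most $\eta$ for all large $n$.

*Proof:* For almost every $\theta\in K$, the point $\vartheta$ is good and $w$ is approximately continuous there. Fix such a $\theta$ and write $J=J(\vartheta)$. Put
$$t=h/\sqrt n,\qquad\gamma(h)=e^{-h^TJh/2},\qquad\xi=\frac{\sqrt{p_{\vartheta+t}p_{\vartheta-t}}}{p_\theta}-1,$$
with $\xi=0$ where $p_\theta=0$. For $\lambda\ge1$ define
$$g_1=\max(1+\xi,1/2)^{-\lambda},\qquad g_2=1+\lambda1[\xi<-1/2].$$
For all $x^n$,
$$\gamma\,p(x^n|\theta)\le e^\epsilon\,\frac{p(x^n|\vartheta+t)+p(x^n|\vartheta-t)}2+p(x^n|\theta)\Bigl[(e^{-\epsilon}\gamma)^\lambda\prod_ig_1(x_i)+\frac1\lambda\prod_ig_2(x_i)\Bigr].\tag{5}$$
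Indeed, if $\prod_i(1+\xi(x_i))\ge e^{-\epsilon}\gamma$, the first term suffices by the inequality of the means. Otherwise, either every $\xi(x_i)\ge-1/2$ and the first term in brackets exceeds 1, or the second term in brackets exceeds 1. Since $\gamma\le1$, (5) follows.

We compute the mass of the last term of (5). Write $\xi=a_++a_-+a_+a_-$, where $a_\pm=\sqrt{p_{\vartheta\pm t}/p_\theta}-1$. By (4), $a_\pm=\pm t\cdot s_\vartheta/2+o(|t|)$ in $L^2(P_\theta)$, and
$$E_\theta a_\pm=-\tfrac12\|\Phi(\vartheta\pm t)-\Phi(\vartheta)\|^2=-t^TJt/8+o(|t|^2).$$
Also $E_\theta(a_++a_-)^2=o(|t|^2)$, and $a_+a_-/|t|^2$ is uniformly integrable as $t\to0$. Hence
$$E_\theta\xi=-t^TJt/2+o(|t|^2),\qquad E_\theta\min(|\xi|,\xi^2)=o(|t|^2).$$
Both $|g_1-1+\lambda\xi|$ and $g_2-1$ are at most $C_\lambda\min(|\xi|,\xi^2)$. So $(E_\theta g_1)^n\to\gamma^{-\lambda}$ and $(E_\theta g_2)^n\to1$. The mass of the last term of (5) therefore tends to $e^{-\lambda\epsilon}+1/\lambda$, uniformly for bounded $h$.

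Whether or not $J$ is singular, $w(\vartheta)\int\gamma\,dh>1$. Take the least integer $R$ with $w(\vartheta)\int_{|h|\le R}\gamma\,dh>1$. Then take the least integer $\lambda\ge1$ with
$$w(\vartheta)\operatorname{vol}\{|h|\le R\}\,(e^{-\lambda\epsilon}+1/\lambda)<\eta.$$
Multiply (5) by $w(\vartheta)$ and integrate over
$$H_n=\{|h|\le R:\ \vartheta\pm t\in\Theta,\ w(\vartheta\pm t)\ge e^{-\epsilon}w(\vartheta)\}.$$
The first term on the right integrates to at most $e^{2\epsilon}W_n$. Call the integral of the last term $D_n$. By approximate continuity, $H_n$ fills the ball up to measure $o(1)$. Thus, for large $n$, we have $w(\vartheta)\int_{H_n}\gamma\ge1$ and $D_n$ has mass at most $\eta$.

If one of these two inequalities fails, and for all remaining $\theta$, put $D_n=p(x^n|\theta)$. All these choices are measurable. ∎

We can now prove the main result.

**Theorem 3.** Under Assumptions 1 and 2, for every compact $K\subset\Theta$,
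$$(2\pi/n)^{d/2}c_n(K)\to C_J^*(K).$$
If $C_J^*(K)>0$, let $m_A$ be the Jeffreys mixture on $A$. There are $\epsilon_n\to0$ and Bayes mixtures $\bar m_n$ such that $m_n=(1-\epsilon_n)m_A+\epsilon_n\bar m_n$ satisfies
$$\bar r_n(m_n,K)=\frac d2\log\frac n{2\pi}+\log C_J^*(K)+o(1).$$

*Proof:* Fix $\epsilon$. Choose $L$ and then $\rho\le1$ so that, in Lemma 1 and for each convex piece of $\Theta$,
$$\beta(L)\le\epsilon^{1+1/d}/2,\qquad C\rho L\le\epsilon/2.$$

Given $x^n$, let $\theta^*$ maximize the likelihood over $K$, and let $Q_0$ be a convex piece containing it. Put
$$Q=\theta^*+\rho n^{-1/2}(Q_0-\theta^*)\subset Q_0,\qquad F=\max_Qp(x^n|\cdot).$$
We may assume $F>0$. Apply Lemma 1 to $v=p(x^n|\cdot)/F$ in the coordinates $h=\sqrt n(\theta-\theta^*)$. There $|\nabla v|=v|S_n|$, so $\Psi(|\nabla v|)\le v\Psi(|S_n|)$ by (3).

If $\int v\Psi(|S_n|)dh>1/\epsilon$, then Lemma 4 gives $F\le\epsilon n^{d/2}\int_\Theta B_n\,d\theta$. Otherwise $v\ge1-\epsilon$ on $Q$, and we average Lemma 5 over $Q$. In both cases
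$$\max_Kp(x^n|\theta)\le\frac{e^{2\epsilon}}{1-\epsilon}W_n+C\rho^{-d}n^{d/2}\int_{K_n}D_n\,d\theta+\epsilon n^{d/2}\int_\Theta B_n\,d\theta,$$
where $K_n$ is the set of points of $\Theta$ within $C/\sqrt n$ of $K$.

Take $\eta=\epsilon\rho^d$ and note that $\operatorname{vol}(K_n\setminus K)\to0$. By Fatou's lemma, for large $n$ the right side is a mixture of mass at most $(n/2\pi)^{d/2}(C_J(A)+C\epsilon)$. It contains the Jeffreys mixture on $A$ with mass $(n/2\pi)^{d/2}C_J(A)$.

Let $\epsilon\to0$ slowly with $n$. Since $C_J(A)\le C_J^*(K)$, Theorem 1 shows that $C_J(A)=C_J^*(K)$ and that the bound is exact. ∎

*Remark:* The criterion of [1] counts only the strings whose MLE over $\Theta$ lies in $K$, so our upper bound applies to it. The corresponding Shtarkov integral is at least $c_n(\Theta)-c_n(\overline{\Theta\setminus K})$. Hence (1) holds for that criterion too, if the family is identifiable and $\partial K$ is null.

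### B. Stochastic Processes

Now let $p(x^n|\theta)$ be arbitrary joint densities, positive and $C^2$ in $\theta$ on a bounded open set $U$. Let $K\subset U$ be compact with positive volume. Let $J_n(\theta)$ be symmetric matrices, equicontinuous on $U$, with eigenvalues in a fixed compact subset of $(0,\infty)$. As in [1], put
$$\hat J=-n^{-1}\nabla^2\log p(x^n|\theta),\qquad V_n=J_n^{-1/2}\hat JJ_n^{-1/2}-I,\qquad C_{J,n}(K)=\int_K|J_n|^{1/2}d\theta.$$
Here the components of a mixture are joint densities.

**Theorem 4.** Suppose that, for some $r>\max(1,d/2)$,
$$\int_UE_\theta\|V_n(\theta)\|^rd\theta\to0.\tag{6}$$
Then there are mixtures $m_n$ with
$$\bar r_n(m_n,K)\le\frac d2\log\frac n{2\pi}+\log C_{J,n}(K)+o(1).$$
They give weight $1-o(1)$ to the Jeffreys mixture on a shrinking neighborhood $K_n$ of $K$. The remaining weight goes to the densities proportional to $p(x^n|\theta)(\|V_n(\theta)\|^r+1/n)$, $\theta\in U$.

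*Proof:* Fix $R$ and $\theta_0\in K$. In the coordinates $h=\sqrt nJ_n(\theta_0)^{1/2}(\theta-\theta_0)$, write $f(h)=p(x^n|\theta)$ and $u=\log f+|h|^2/2$. On the ball $B_R=\{|h|\le R\}$, equicontinuity gives
$$|\Delta u|=|d-\operatorname{tr}(J_n(\theta_0)^{-1}\hat J(\theta))|\le C\|V_n(\theta)\|+o(1),$$
uniformly in $\theta_0$ and $x^n$.

The function $v=e^{u/r}$ satisfies $\Delta v\ge-v|\Delta u|/r$. Let $\mathcal G$ be the Green function of $B_R$ with pole 0. By Green's formula, for every $\rho\le R$, the value $v(0)$ is at most the mean of $v$ on $\{|h|=\rho\}$ plus $r^{-1}\int_{B_R}\mathcal Gv|\Delta u|$.

Average over $\rho$ using the standard normal law conditioned on $B_R$. Our choice of $r$ gives $\mathcal G\in L^{r/(r-1)}$. So Hölder's inequality yields
$$f(0)^{1/r}\le\Bigl(\frac{\int_{B_R}f}{\int_{B_R}e^{-|h|^2/2}}\Bigr)^{1/r}+C_R\Bigl(\int_{B_R}f|\Delta u|^r\Bigr)^{1/r}.$$

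Given $\epsilon$, take $R$ large, raise to the power $r$, and return to $\theta$. For all large $n$ and all $x^n$,
$$\max_Kp(x^n|\theta)\le(1+\epsilon)\Bigl(\frac n{2\pi}\Bigr)^{d/2}\int_{K_n}p(x^n|\theta)|J_n|^{1/2}d\theta+C_\epsilon n^{d/2}\int_Up(x^n|\theta)\|V_n\|^rd\theta,\tag{7}$$
where $K_n$ is the $CR/\sqrt n$-neighborhood of $K$. By (6), the last term has integral $o(n^{d/2})$, and this remains true after adding $1/n$ to $\|V_n\|^r$. Also $C_{J,n}(K_n)/C_{J,n}(K)\to1$. Normalize the right side and let $\epsilon\to0$ slowly. ∎

*Remark:* In [1], $J_n=E_\theta\hat J$, and it is assumed that $E_\theta\exp(n\beta\cdot V_n)\le C^n$ for small matrices $\beta$, uniformly on compact sets. The proof there also needs the covariance of $\sqrt nV_n$ to be $o(n)$. By Jensen's inequality, the first condition bounds all moments of $V_n$. The second gives $E_\theta\|V_n\|^2\to0$. Together they imply (6) for every $r$.

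Our conditions on $J_n$ are the equicontinuity and eigenvalue conditions of [1], read on a neighborhood of $K$. Convexity of $K$ and the assumptions on $\hat J$ near the MLE of every string are not needed. A matching lower bound is given in [1, Sec. IV-B] under the conditions stated there.

## VI. Regret Bounds for Special Families

### A. One-Parameter Families

**Theorem 5.** Let $\Theta\subset\mathbb R$ be any interval, and let $p(x|\cdot)$ be locally absolutely continuous for every $x$. If $C_J(\Theta)<\infty$, then after a $\nu$-null set of letters is discarded, the conclusions of Theorem 3 hold with $K=\Theta$.

*Proof:* Use the parameter $u=\int^\theta(\sqrt J+a)$, where $a$ is positive, continuous and integrable. Its range is bounded, and the new Fisher information is at most 1. Hence $\iint|\partial_up|\,du\,d\nu<\infty$.

For almost every $x$, therefore, $p(x|\cdot)$ extends absolutely continuously to the closed range. By dominated convergence, the endpoint values are densities. Assumptions 1 and 2 now hold, and neither $C_J^*$ nor the supremum of the likelihood has changed. ∎

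### B. Exponential Families

Let $p(x|\theta)=\exp(\theta\cdot T(x)-\psi(\theta))$ be a minimal exponential family with natural parameter space $\Theta$. It is *regular* if $\Theta$ is open. Discarding a null set, we assume that every $T(x)$ lies in the closed convex support. The next lemma is proved in Appendix C.

**Lemma 6.** There is $\kappa_d\in(0,1)$, depending only on $d$, such that for every regular exponential family, every $n$, every $x^n$ and every $\theta_0$,
$$C_J\bigl(\{\theta:p(x^n|\theta)\ge\kappa_d\,p(x^n|\theta_0)\}\bigr)\ge\kappa_dn^{-d/2}.$$

**Theorem 6.** Every regular exponential family satisfies, for all $n$ and $x^n$,
$$\sup_\Theta p(x^n|\theta)\le\kappa_d^{-2}n^{d/2}\int_\Theta p(x^n|\theta)|J(\theta)|^{1/2}d\theta.\tag{8}$$
Moreover,
$$r_n(\Theta)-\frac d2\log\frac n{2\pi}\to\log C_J(\Theta)\in(-\infty,\infty].$$
If $C_J(\Theta)<\infty$, Bayes mixtures with priors on $\Theta$ itself attain $r_n(\Theta)+o(1)$.

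*Proof:* Lemma 6 gives (8). Theorem 1, applied to finite unions of cubes exhausting $\Theta$, gives the lower bound. For the upper bound, let $C_J(\Theta)<\infty$. Choose a compact $K'$ with $C_J(\Theta\setminus K')\le\epsilon$, and let $K\subset\Theta$ be a closed $\delta$-neighborhood of $K'$. Fix $x^n$ and write $f=p(x^n|\cdot)$.

Suppose first that $\max_{K'}f<\kappa_d\sup f$. For $\theta_0$ approaching the supremum, the set in Lemma 6 misses $K'$. So (8) holds with the integral restricted to $\Theta\setminus K'$.

Otherwise some $\theta_0\in K'$ has $f(\theta_0)\ge\kappa_d\sup f$. Let $a>0$ be the least eigenvalue of $J$ on $K$. For $|\theta-\theta_0|=\delta$, strong concavity of $\log f$ at the midpoint gives
$$\log f(\theta)\le\log f(\theta_0)+2\log(1/\kappa_d)-na\delta^2/4.$$
For large $n$, independent of $x^n$, concavity then places the maximum in $K$. So (7) applies, with $V_n=0$.

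In both cases
$$\sup f\le\Bigl(\frac n{2\pi}\Bigr)^{d/2}\int_\Theta f\,|J|^{1/2}\bigl(1+\epsilon+C1_{\Theta\setminus K'}\bigr)d\theta .$$
Normalize and let $\epsilon\to0$ slowly. ∎

*Example:* Regularity cannot be weakened to steepness. Let $T(x)=x\in\mathbb R^2$. Let $\nu$ be the standard normal law on the first axis plus the measure $e^{-|y|}(1+|y|)^{-3/2}dy$ on the second. The family is steep, with $\Theta=\mathbb R\times[-1,1]$ and $e^{\psi}=e^{\theta_1^2/2}+\ell(\theta_2)$, where $\ell$ is the Laplace transform of the second measure. We have
$$|J|\le J_{11}J_{22}\le(1+\theta_1^2)e^{-\theta_1^2/2}\ell''(\theta_2),\qquad\ell''(\theta_2)=O\bigl((1-|\theta_2|)^{-3/2}\bigr),$$
so $C_J(\Theta)<\infty$. On the first axis, however, $\sup_\theta p\ge e^{x^2}/(e^{x^2/2}+\ell(0))$, which is not $\nu$-integrable. Thus $c_n(\Theta)\ge c_1(\Theta)=\infty$ for all $n$. This also shows that Theorem 5 has no analogue for $d=2$.

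### C. Finite Mixture Models

Consider $p=\sum_{y=1}^k\pi_yp_y(\cdot|\phi_y)$, with $\pi$ in the full simplex and $d$ parameters in total. Put $q=d+1$. Suppose that each component is either fixed, or satisfies Assumption 1 with a score $s_y$ whose $q$-th moment is bounded.

Reparametrize the simplex by $\pi_y=v_y^q$, where $v_y=u_y/\|u\|_q$ is a Lipschitz function of $u$ in the simplex. Hölder's inequality gives
$$|\nabla p|\le Cp^{1-1/q}\Bigl(\sum_yp_y(1+|s_y|)^q\Bigr)^{1/q}.$$
So $E|s|^q$ is bounded, and Theorem 3 applies on the whole parameter set.

Fixed components give the full-simplex result of [1]. A new case is the $k$-component normal mixture with means in a compact interval and variances in a compact subinterval of $(0,\infty)$. Outside a null set its parameter is identified up to relabeling [18], so $C_J^*=C_J/k!$. Hence
$$r_n(\Theta)=\frac{3k-1}2\log\frac n{2\pi}+\log\frac{C_J(\Theta)}{k!}+o(1),$$
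although $\Theta$ contains singular points. Bayes mixtures attain this value.

## Appendix A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1:* By [13, Lemma 7.16], for almost every $y\in Q$, the value $v(y)$ differs from the mean of $v$ by at most $C\int_Qg(z)|y-z|^{1-d}dz$. For any measurable set $E$, $\int_E|y-z|^{1-d}dz\le C\operatorname{vol}(E)^{1/d}$.

Put $t_j=2^jL$ and $E_j=\{t_j<g\le2t_j\}$ for $j\ge0$. By continuity, the oscillation of $v$ is at most
$$C\rho L+C\sum_jt_j\operatorname{vol}(E_j)^{1/d}.$$
For $d\ge2$, Hölder's inequality bounds the sum by
$$\Bigl(\int_Q\Psi(g)\Bigr)^{1/d}\Bigl(\sum_j\omega(t_j)^{-1/(d-1)}\Bigr)^{1-1/d}.$$
For $d=1$ it is at most $L^{-1}\int_Qg^2$. ∎

*Proof of Lemma 2:* Continuity follows from Scheffé's lemma. Put $D(\theta)=\frac12s_\theta\sqrt{p_\theta}\in L^2(\nu)^d$. Then $\|D\|\le\sigma$, so $\Psi(\|D\|)$ is integrable.

Letting $\delta\to0$ in $\sqrt{p+\delta}$ shows that, for almost every $x$, the function $\sqrt{p(x|\cdot)}$ has weak gradient $D(\cdot)(x)$. By Fubini's theorem, $\langle e,\Phi\rangle$ has weak gradient $\langle e,D\rangle$ for every $e\in L^2(\nu)$.

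Apply Lebesgue's differentiation theorem to $\Psi(\|D-D_k\|)$, with $(D_k)$ dense in the essential range of $D$. Together with (3), this shows that for almost every $\theta$,
$$\int_{|y-\theta|\le\rho}\Psi(\|D(y)-D(\theta)\|)\,dy=o(\rho^d).$$
At such a point, apply Lemma 1 on this ball to
$$v(y)=\langle e,\Phi(y)-\Phi(\theta)-(y-\theta)\cdot D(\theta)\rangle,\qquad\|e\|=1.$$
We get $|v|\le C\rho L+\beta(L)o(\rho)$, uniformly in $e$. Since $L>0$ is arbitrary, (4) follows. ∎

## Appendix B. Proof of Lemma 3

We first construct a single bump of small energy. Put $t_j=2^j$ and $a_j=(t_j/\Psi(16t_j))^{1/(d-1)}$. The $a_j$ decrease, and $\sum_jt_ja_j=\infty$ because (2) fails. With $\lambda=2/\sum_{j=0}^mt_ja_j$, define
$$u(z)=\min\Bigl\{1,\ \sum_{j=0}^mt_j(\lambda a_j-|z|)_+\Bigr\}.$$
This function equals 1 near 0 and vanishes for $|z|\ge\lambda a_0$. Its gradient is at most $2t_j$, where $j$ is the largest index with $\lambda a_j>|z|$. Hence
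$$\int\Psi(8|\nabla u|)\le C\sum_{j=0}^m(\lambda a_j)^d\Psi(16t_j)=2C\lambda^{d-1},$$
which tends to 0 as $m\to\infty$.

Let $r_0=r$. For $i=1,\dots,n$, take a finite $r_{i-1}/2$-net of the torus and place a bump at each of its points. Choose the bumps so that their supports and their energies each total less than $\eta/n$. Choose $r_i\le r_{i-1}/2$ so that they equal 1 on balls of radius $2r_i$.

Let $\phi$ be a sufficiently fine mollification of the maximum of all these bumps. Property 1 holds by dominated convergence. Every ball of radius $r_{i-1}$ contains a ball of radius $r_i$ on which $\phi(z_i-\cdot)=1$. Nesting these balls proves property 2. ∎

## Appendix C. Proof of Lemma 6

We use the following theorem of Liokumovich, Lishak, Nabutovsky and Rotman [14]; see also Papasoglu [15].

*For each $d$ there is $\varepsilon_d>0$ such that a compact metric space of $d$-dimensional Hausdorff content at most $\varepsilon_dR^d$ has a continuous map to a simplicial complex of dimension at most $d-1$ whose fibers have diameter at most $R$.*

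Pulling back the open stars of a fine subdivision then gives a finite open cover by sets of diameter less than $2R$, with no point in more than $d$ of them. Step 1 below adapts the classical centerpoint argument. Step 3 follows the principle that local contractibility forces volume, as in [16].

Let $\eta$ be interior to the convex support, and put $f(\theta)=\exp n(\theta\cdot\eta-\psi(\theta))$. This function is strictly log-concave, and its positive upper level sets are compact in $\Theta$ [17]. Let $\hat\theta$ be its maximizer.

Put $Y=\sum_iT(X_i)-n\eta$ and $\alpha=1/(d+1)$. Since $p(X^n|\theta)=f(\theta)e^{\theta\cdot Y}$, for all $\theta,\theta'$ we have
$$P_\theta\bigl((\theta'-\theta)\cdot Y\ge0\bigr)\le f(\theta)/f(\theta').\tag{9}$$

*Step 1: a central parameter.* Call a vector $u$ *light* at $\theta$ if $P_\theta(u\cdot Y\ge0)<\alpha$. For fixed $u$ this is an open condition on $\theta$. Zero is not a convex combination of vectors light at $\theta$. Otherwise, by Carathéodory's theorem, at most $d+1$ events of probability less than $\alpha$ would cover the sample space.

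Suppose that every point of $\Omega=\{f\ge\alpha f(\hat\theta)/2\}$ has a light vector. A partition of unity gives a continuous nonvanishing field $u(\theta)$ of convex combinations of light vectors. Send $\theta$ to the point of $\partial\Omega$ on the ray from $\hat\theta$ in the direction $u(\theta)$.

By Brouwer's theorem, some $\theta\in\partial\Omega$ is fixed, so $u(\theta)$ is a positive multiple of $\theta-\hat\theta$. But $\hat\theta-\theta$ is light at $\theta$ by (9), which is a contradiction. Hence some $\theta_1\in\Omega$ has no light vector.

*Step 2: a Hellinger ball.* Let $H(\theta,\theta')$ be the $L^2$ distance between the root densities of $X^n$. It bounds the difference of the probabilities of any event. If $H(\theta,\theta_1)\le\alpha/2$, then (9) with $\theta'=\theta_1$ gives $f(\theta)\ge\alpha f(\theta_1)/2$. So this ball lies in the interior of the compact convex set
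$$\Omega'=\{f\ge\alpha^2f(\hat\theta)/8\}.$$

*Step 3: volume.* Suppose that $\Omega'$ has a finite open cover by sets $U_j$ of $H$-diameter less than $\delta=\alpha/(8\sqrt d)$, with multiplicity at most $d$. Choose $t_j\in U_j$ and a subordinate partition of unity $\chi_j$, and put $\Gamma(\theta)=\sum_j\chi_j(\theta)t_j$. The image of $\Gamma$ lies in finitely many hyperplanes.

A point $\theta'$ of the segment $[\theta,\Gamma(\theta)]$ is a convex combination of $\theta$ and at most $d$ points within $H$-distance $\delta$ of $\theta$. Its root density is the normalized weighted geometric mean of theirs. A geometric mean lies pointwise between the minimum and the maximum, and normalization at most doubles the distance. Therefore
$$H(\theta',\theta)\le2\sqrt d\,\delta=\alpha/4.$$

It follows that the segments starting on $\partial\Omega'$ avoid the open set $\{H(\cdot,\theta_1)<\alpha/4\}$. By homotopy invariance of the degree, the image of $\Gamma$ contains this open set, which is impossible.

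The cited theorem now shows that $(\Omega',H)$ has Hausdorff content greater than $\varepsilon_d(\delta/2)^d$. The root density map is a smooth embedding with induced metric $nJ/4$. So the content is at most a dimensional constant times $n^{d/2}C_J(\Omega')$. We have proved that, for some $\kappa>0$ depending only on $d$,
$$C_J(\{f\ge\kappa\max f\})\ge\kappa n^{-d/2}.\tag{10}$$

*Step 4: arbitrary strings.* Let $f_0=p(x^n|\cdot)$, which corresponds to $\eta=n^{-1}\sum_iT(x_i)$ in the closed convex support. Let $f_1$ correspond to an interior point. For $0<\lambda<1$, the function $f_\lambda=f_0^{1-\lambda}f_1^\lambda$ also corresponds to an interior point, so (10) applies to it. On its level set in (10),
$$f_0^{1-\lambda}\ge\kappa f_\lambda(\theta_0)(\max f_1)^{-\lambda}.$$
For small $\lambda$ this implies $f_0\ge\kappa f_0(\theta_0)/2$. Take $\kappa_d=\kappa/2$. ∎
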